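\documentclass{amsart}
\usepackage{amssymb, mathtools, mathrsfs, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\renewcommand\AA{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_{m}}
\newcommand\bG{\mathbf{G}}
\newcommand\bH{\mathbf{H}}
\newcommand\bN{\mathbf{N}}
\newcommand\bT{\mathbf{T}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fA{\mathfrak{A}}
\newcommand\rR{\mathrm{R}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Spec{\operatorname{Spec}}
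\newcommand\Tr{\operatorname{Tr}}
\newcommand\ad{\operatorname{ad}}

\begin{document}

\title{The arithmetic of quotient singularities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tame quotient singularity is of type $\rR$ if, on each of its twisted forms over any field, the singular point lifts to a rational point of a resolution. These singularities have been classified in dimension $2$ and, in characteristic $0$, in dimension $3$.

We prove that a finite classification exists in every dimension: the singularities which are not of type $\rR$ form finitely many families, each defined by monomial equations whose exponents are the parameters. This follows from an arithmetic form of Jordan's theorem. Over any field, a tame quotient singularity of dimension $d$ lifts over exactly the same extensions as one whose fundamental group has order $d^{O(d^{2})}$. We also prove a boundedness theorem for wild singularities, and an explicit criterion for large irreducible solvable groups of prime degree.
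\end{abstract}

\maketitle

Fix a dimension $d\ge 2$ and a characteristic $p\ge 0$, and let $\Omega$ be an algebraic closure of the prime field. If $p=0$, ``prime to $p$'' means non-zero. A finite group is \emph{tame} if its order is prime to $p$.

A singularity over a field $k$ is a variety $S$ with a point $s\in S(k)$. Two singularities are \emph{twisted forms} of each other if, over a common extension of their base fields, they have isomorphic \'etale neighbourhoods. The tame quotient singularities are the twisted forms of $(\AA^{d}/G,[0])$ with $G\subset\GL_{d}(\Omega)$ tame. An extension $L/k$ is a \emph{splitting field} of $(S,s)$ if $s$ lifts to an $L$-point of a resolution of $S$. The singularity is \emph{liftable} if $k$ is a splitting field, and it is \emph{of type $\rR$} if all its twisted forms are liftable.

Bresciani and Vistoli \cite{BV2} introduced these notions in order to decide when a variety is defined over its field of moduli. The Lang--Nishimura theorem holds at points of type $\rR$ as it does at smooth points. The basic problem, posed in \cite[Question 1]{B1}, is the following.

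\begin{question*}
Which tame quotient singularities are of type $\rR$?
\end{question*}

There is a parallel problem for representations. A finite group $G\subset\GL_{d}(\Omega)$ is \emph{neutral} \cite{BVY} if, for every twisted form $\mathscr{V}\to\mathscr{G}$ of $[\AA^{d}/G]\to \mathscr{B}G$ over a field $k$, the gerbe $\mathscr{G}$ has a $k$-point. If $G$ is tame and contains no pseudoreflections, then it is neutral if and only if $(\AA^{d}/G,[0])$ is of type $\rR$ \cite[Theorem 3.2]{BVY}.

\subsection*{Known and new results}

The question was answered for $d=2$ by Bresciani \cite{B1}, and for $d=3$, $p=0$ by Bresciani and Yang \cite{BY}. In higher dimension there are sufficient conditions, notably for groups of order prime to $d!$ \cite{BV2} and for certain abelian groups \cite{BVY,BY}.

The answer in dimension $2$ can be put in a very short form. By \cite[Theorem 1.4]{BY}, the tame subgroups of $\GL_{2}(\Omega)$ which are not neutral are those conjugate to
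\begin{equation}\label{eq:dim2}
\{\operatorname{diag}(x,y)\mid (xy)^{a_{1}}=(x/y)^{a_{2}}=1\}\tag{$*$}
\end{equation}
with $2a_{1}a_{2}$ prime to $p$. We show that the answer has this shape in every dimension. Recall that a crossed homomorphism satisfies $c(xy)=c(x)\cdot{}^{x}c(y)$, so that its kernel $c^{-1}(1)$ is a subgroup.

\begin{definition}
Let $\Gamma\subset\GL_{d}(\Omega)$ be a closed subgroup whose identity component is a torus $D$ of index prime to $p$. Let $T$ be a torus with an action of $\Gamma/D$, and let $c_{0},\dots,c_{m}:\Gamma\to T$ be algebraic crossed homomorphisms. The \emph{family} defined by these data consists of the tame groups
\[G_{a}=\{g\in\Gamma\mid c_{0}(g)\,c_{1}(g)^{a_{1}}\cdots c_{m}(g)^{a_{m}}=1\},\]
for all $a\in\ZZ^{m}$ such that $c_{0}c_{1}^{a_{1}}\cdots c_{m}^{a_{m}}:D\to T$ is an isogeny of degree prime to $p$.
\end{definition}

For instance, the groups \eqref{eq:dim2} form a single family.

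\begin{theorem}\label{thm:families}
For every $d$ and $p$ there are finitely many families of subgroups of $\GL_{d}(\Omega)$ with the following properties.
\begin{itemize}
\item A tame subgroup of $\GL_{d}(\Omega)$ is not neutral if and only if it is conjugate to a member of one of them.
\item A tame quotient singularity of dimension $d$ in characteristic $p$ is not of type $\rR$ if and only if it is a twisted form of $(\AA^{d}/G,[0])$ for a member $G$ of one of them.
\end{itemize}
The same holds if one only considers twisted forms over the fields of a given class, such as number fields. In all cases, the families are taken from one explicit finite list which depends only on $d$ and $p$.
\end{theorem}

The theorem reduces the question, in each dimension, to finitely many instances. It does not say which families of the list occur, and we do not determine this in general.

\begin{corollary}\label{cor:algorithm}
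For every $d$ and $p$ there exists an algorithm which, given a tame group $G\subset\GL_{d}(\Omega)$, decides whether $G$ is neutral and whether $(\AA^{d}/G,[0])$ is of type $\rR$.
\end{corollary}

The algorithm uses a finite table of answers depending on $d$ and $p$. We prove that this table exists, but we do not compute it.

\subsection*{An arithmetic Jordan theorem}

Let $j(d)$ be Jordan's constant, so that every finite subgroup of $\GL_{d}(\mathbb{C})$ has an abelian normal subgroup of index at most $j(d)$. Set
\[N_{d}=j(d)^{2}\,d^{5d^{2}}.\]
By \cite{Col} we have $j(d)=(d+1)!$ for $d\ge 71$, hence $N_{d}=d^{O(d^{2})}$.

Bresciani \cite{B2} proved that, in characteristic $0$, a quotient singularity has a splitting field whose degree is bounded in terms of $d$. The next theorem controls all the splitting fields at once. For a gerbe $\mathscr{G}$, a splitting field is an extension $L$ with $\mathscr{G}(L)\neq\emptyset$, and the degree is the order of the automorphism group of a geometric point.

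\begin{theorem}\label{thm:jordan}
Let $k$ be any field. Every tame quotient singularity of dimension $d$ over $k$ has the same splitting fields as a tame quotient singularity of dimension $d$ over $k$ whose fundamental group has order at most $N_{d}$.

Likewise, every tame finite \'etale gerbe over $k$ with a faithful vector bundle of rank $d$ has the same splitting fields as such a gerbe of degree at most $N_{d}$.
\end{theorem}

Jordan's theorem fails for wild groups, as $\SL_{2}(\FF_{p^{n}})$ shows. Its arithmetic form remains true.

\begin{theorem}\label{thm:wild}
For every $d$ and every prime $p$ there is a constant $N_{d,p}$ with the following property. Over a field of characteristic $p$, every finite \'etale gerbe with a faithful vector bundle of rank $d$ has the same splitting fields as a finite \'etale gerbe of degree at most $N_{d,p}$.
\end{theorem}

In \S\ref{sec:wildsing} we apply this to wild quotient singularities and to fields of definition of pointed varieties.

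\subsection*{Groups of prime degree}

In dimension $2$, every irreducible tame group is neutral. We find the analogue of this fact for solvable groups in every prime dimension, apart from groups whose center has bounded index.

Let $p=0$, let $\ell$ be a prime, and let $G\subset\GL_{\ell}(\Omega)$ be finite, irreducible and solvable. Assume that $G$ has a non-central characteristic abelian subgroup. By Lemma~\ref{lem:marking}, this is automatic if the center has index greater than $j(\ell)^{2}$. The eigenspaces of this subgroup are $\ell$ lines, which we take as coordinate axes. Let $D$ be the diagonal torus and $H\subset S_{\ell}$ the group of permutations of the axes induced by $G$. Let $W\subset S_{\ell}$ be the group of permutations which normalize both $H$ and $G\cap D$.

\begin{theorem}\label{thm:prime}
With this notation, the following are equivalent.
\begin{itemize}
\item $G$ is not neutral.
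\item For some prime $q$ dividing $[W:H]$, the group $G$ contains a $D$-conjugate of a permutation matrix of order $q$.
\end{itemize}
In particular, $G$ is neutral if $\ell-1$ is squarefree.
\end{theorem}

For example, let $H\subset S_{5}$ be dihedral of order $10$, let $n>1$ be prime to $10$, and let $G=(\mu_{n}^{5}\cap\SL_{5})\rtimes H$. Then $(\AA^{5}/G,[0])$ is not of type $\rR$.

\subsection*{Methods and earlier ideas}

We write a twisted form of $G$ as the kernel of a crossed homomorphism to a torus, and then multiply this crossed homomorphism by determinants. We call this a \emph{mutation}. It changes the order of the group, but by Hilbert's Theorem 90 it does not change the splitting fields. In the wild case we also use the Lang map, and change its Frobenius exponent.

The eigenspaces of a characteristic abelian subgroup given by Jordan's theorem were used in \cite{B2}, determinants of eigenbundles in \cite{BVY}, and the lattice of $\Gm^{d}/G$, for $G$ diagonal, in \cite{BY}. The proof of Lemma~\ref{lem:small} uses Ash's well-rounded retraction \cite{Ash}. The last step of \S\ref{sec:frobenius} follows the reduction of torsors to finite subgroups of Chernousov, Gille and Reichstein \cite{CGR}; see \cite{DLA} for a reduction to finite stabilizers for homogeneous spaces.

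\section{Twisted forms}

Let $k$ be a field of characteristic $p$ with separable closure $K$. Write $\fg=\Gal(K/k)$ and $V=K^{d}$. The group $\GL(V)\rtimes\fg$ acts semilinearly on $V$, and we denote by $\sigma_{x}\in\fg$ the image of an element $x$.

\begin{definition}
A \emph{$k$-form} of a finite group $G\subset\GL(V)$ is a subgroup $E\subset\GL(V)\rtimes\fg$ which contains an open subgroup of $\fg$ and maps onto $\fg$ with kernel $G$. For a subgroup of $\GL_{d}(\Omega)$, we allow any embedding $\Omega\subset K$.
\end{definition}

Every group over $\fg$ considered below contains an open subgroup of $\fg$. By a \emph{section} we mean a homomorphic section which is the identity on some open subgroup; for the profinite group $E$ this just means continuous. We say that $E$ \emph{splits} if it has a section. An extension $L/k$ gives an $L$-form $E_{L}$ by pullback, and $L$ is a splitting field of $E$ if $E_{L}$ splits.

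By Galois descent, $[V/E]\to[\Spec K/E]$ is a faithful vector bundle on a finite \'etale gerbe, and all such bundles arise in this way. The gerbe has the same splitting fields as $E$, see \cite[Appendix A]{B3}. Thus $G$ is neutral if and only if all its forms split.

\begin{lemma}[\cite{BV2,BVY}]\label{lem:dictionary}
\leavevmode
\begin{enumerate}
\item A tame quotient singularity over $k$ with fundamental group $G\subset\GL(V)$ is a twisted form of $(\AA^{d}/G,[0])$, and has the same splitting fields as a $k$-form of $G$.
\item Let $E$ be a $k$-form of a tame group $G$. The origin of $S_{E}=\Spec K[V]^{E}$ is a twisted form of $(\AA^{d}/G,[0])$ with the same splitting fields as $E$. Its fundamental group is a quotient of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the fundamental gerbe with its normal bundle \cite[Corollary 6.4, Proposition 6.5]{BV2}.

The construction in (2) commutes with field extensions. If the origin is liftable, then $E$ splits by the Lang--Nishimura theorem for tame stacks \cite[Theorem 4.1]{BV1}, as in the proof of \cite[Theorem 3.2]{BVY}. Conversely, a section of $E$ defines a $k$-structure on $V$, hence a dominant morphism $\AA^{d}_{k}\to S_{E}$ preserving the origins, and the usual Lang--Nishimura theorem applies. The fundamental group is the quotient of $G$ by the subgroup generated by pseudoreflections.
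\end{proof}

\section{Mutations}

In this section $G\subset\GL(V)$ is finite, not necessarily tame.

\subsection{Markings}

Given a decomposition $V=\bigoplus_{i\in I}V_{i}$ into non-zero subspaces, let $D=\Gm^{I}$ be the torus acting by a scalar on each $V_{i}$. If a semilinear map $x$ permutes the $V_{i}$, we write $\pi(x)$ for the induced permutation of $I$. Conjugation by $x$ acts on $D(K)$ through $\pi(x)$ and $\sigma_{x}$, and we denote this action by $t\mapsto{}^{x}t$.

\begin{definition}
A \emph{marking} of $G$ consists of
\begin{itemize}
\item a decomposition $V=\bigoplus_{i\in I}V_{i}$ whose summands are permuted by $G$,
\item a non-zero vector $\omega_{i}\in\det V_{i}$ for each $i$,
\item a group $W$ of permutations of $I$ containing $\pi(G)$ and preserving $A=G\cap D(K)$.
\end{itemize}
A form $E$ of $G$ is \emph{compatible} with the marking if it permutes the $V_{i}$ and $\pi(E)\subset W$.
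\end{definition}

\begin{lemma}\label{lem:marking}
If $B\subset G$ is a characteristic abelian subgroup of order prime to $p$, its eigenspaces underlie a marking with $B\subset A$ with which every form of $G$ is compatible. If $G$ is tame, there is such a subgroup of index at most $j(d)^{2}$.
\end{lemma}

\begin{proof}
Choose the $\omega_{i}$ arbitrarily, and let $W$ be the full stabilizer of $A$. A form $E$ normalizes $B$, hence it permutes the eigenspaces and normalizes $A$. The Galois group preserves every finite subgroup of $(K^{*})^{I}$, since it acts on roots of unity by taking powers. It follows that $\pi(E)$ preserves $A$.

Jordan's bound holds for tame groups in every characteristic, because their representations lift to characteristic $0$. By the Chermak--Delgado theorem \cite[Theorem 1.41]{Isa}, a finite group with an abelian subgroup of index $n$ has a characteristic abelian subgroup of index at most $n^{2}$.
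\end{proof}

\subsection{The construction}

Fix a marking of $G$ and a compatible $k$-form $E$. Write $DE$ for the group $D(K)E$, and similarly $DG$. Let $T=D/A$, and let $\varphi:D\to T$ be the projection. The order of $A$ is prime to $p$, so $\varphi$ is surjective on $K$-points. The split torus $T$ has an action of $W$, and $x\in DE$ acts on $T(K)$ through $\pi(x)$ and $\sigma_{x}$.

Since $D(K)\cap E=A$, the formula
\[c(tx)=\varphi(t),\qquad t\in D(K),\ x\in E,\]
defines a crossed homomorphism $c:DE\to T(K)$ with kernel $E$.

Determinants give a second one. Let $d_{i}=\dim V_{i}$, and let $e$ be the least common multiple of the $d_{i}$. For $x\in DE$, define $\lambda_{i}(x)\in K^{*}$ by $x\,\omega_{\pi(x)^{-1}i}=\lambda_{i}(x)\,\omega_{i}$. Then $\lambda_{i}(xy)=\lambda_{i}(x)\,\sigma_{x}(\lambda_{\pi(x)^{-1}i}(y))$, hence
\[\delta:DE\to D(K),\qquad \delta(x)=\bigl(\lambda_{i}(x)^{e/d_{i}}\bigr)_{i\in I}\]
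is a crossed homomorphism. For $t\in D(K)$ we have $\delta(t)=t^{e}$. Both $c$ and $\delta$ are trivial on an open subgroup of $\fg$.

We write additively the group $\Hom_{W}(D,T)$ of equivariant homomorphisms. For $\psi\in\Hom_{W}(D,T)$, set
\[c_{\psi}=c\cdot(\psi\circ\delta),\qquad \varphi_{\psi}=c_{\psi}|_{D}=\varphi+e\psi.\]

\begin{definition}
We call $\psi$ \emph{admissible} if $\varphi_{\psi}$ is an isogeny of degree prime to $p$. In this case, the \emph{mutations} of $E$ and $G$ by $\psi$ are
\[E_{\psi}=\ker c_{\psi}\subset DE,\qquad G_{\psi}=E_{\psi}\cap DG.\]
\end{definition}

The restriction of $c_{\psi}$ to $DG$ is defined by the marking alone, so $G_{\psi}$ does not depend on $E$. If $G$ is tame and marked over $\Omega$, its mutations form a family: take $\Gamma=DG$, $c_{0}=c$ and $c_{i}=\psi_{i}\circ\delta$, where the $\psi_{i}$ are a basis of $\Hom_{W}(D,T)$.

We will repeatedly use the identity
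\begin{equation}\label{eq:conj}
c_{\psi}(t^{-1}xt)=c_{\psi}(x)\cdot{}^{x}\varphi_{\psi}(t)\cdot\varphi_{\psi}(t)^{-1},\qquad t\in D(K),\ x\in DE.
\end{equation}

\begin{lemma}\label{lem:mutation}
Let $\psi$ be admissible.
\begin{enumerate}
\item $E_{\psi}$ is a $k$-form of $G_{\psi}$, we have $DE_{\psi}=DE$, and $|G_{\psi}|=[G:A]\cdot\deg\varphi_{\psi}$.
\item The same $V_{i}$, $\omega_{i}$, $W$ mark $G_{\psi}$, and $E_{\psi}$ is compatible with this marking. Moreover, $G$ and $E$ are mutations of $G_{\psi}$ and $E_{\psi}$.
\item Changing the $\omega_{i}$ replaces $G_{\psi}$ with a conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
The isogeny $\varphi_{\psi}$ is \'etale, hence surjective on $K$-points, and $c_{\psi}(tx)=\varphi_{\psi}(t)c_{\psi}(x)$. Therefore $E_{\psi}$ meets each coset of $D(K)$ in $DE$ in exactly $\deg\varphi_{\psi}$ elements. It contains an open subgroup of $\fg$, and (1) follows.

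We have $\pi(E_{\psi})=\pi(E)$, and $G_{\psi}\cap D(K)=\ker\varphi_{\psi}$ is preserved by $W$. If we identify $D/\ker\varphi_{\psi}$ with $T$ by means of $\varphi_{\psi}$, the crossed homomorphism attached to $E_{\psi}$ is $c_{\psi}$. Mutation by $-\psi$ gives back $c$, which proves (2).

Changing the $\omega_{i}$ multiplies $\delta$, and hence $c_{\psi}$, by a coboundary. Thus (3) follows from \eqref{eq:conj} and the surjectivity of $\varphi_{\psi}$.
\end{proof}

\begin{proposition}\label{prop:split}
If $\psi$ is admissible, then $E$ and $E_{\psi}$ have the same splitting fields.
\end{proposition}

\begin{proof}
Mutation commutes with field extensions and is reversible, so it is enough to show that $E_{\psi}$ splits if $E$ does.

Let $\theta:\fg\to E$ be a section. With the action defined by $\theta$, the group $D(K)$ is the group of $K$-points of the Weil restriction of $\Gm$ from the \'etale $k$-algebra attached to the $\fg$-set $I$. By Shapiro's lemma and Hilbert's Theorem 90, its first cohomology group vanishes. Hence there is $u\in D(K)$ with
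\[\delta(\theta(\sigma))={}^{\theta(\sigma)}u\cdot u^{-1}\qquad\text{for all }\sigma\in\fg.\]
Since $c\circ\theta$ is trivial, we get $c_{\psi}(\theta(\sigma))={}^{\theta(\sigma)}\psi(u)\cdot\psi(u)^{-1}$. Choose $t\in D(K)$ with $\varphi_{\psi}(t)=\psi(u)^{-1}$. By \eqref{eq:conj}, the section $t^{-1}\theta t$ takes values in $E_{\psi}$.
\end{proof}

\subsection{Mutations of bounded order}

\begin{lemma}\label{lem:small}
For every marked group there is an admissible $\psi$ with $\deg\varphi_{\psi}\le d^{5d^{2}}$.
\end{lemma}

\begin{proof}
Let $X=\ZZ^{I}$ and $Y$ be the cocharacter lattices of $D$ and $T$, of rank $r\le d$. We regard $\varphi$ and $\psi$ as equivariant maps $X\to Y$. The degree of an isogeny is the absolute value of its determinant.

We first find a basis of $Y$ in which $W$ has bounded matrices. Among the $W$-invariant scalar products on $Y_{\RR}$ for which the shortest non-zero vectors of $Y$ have length $1$, choose one for which the span $U$ of these vectors has maximal dimension. Then $U=Y_{\RR}$. Otherwise, rescale the scalar product on $U^{\perp}$ by a factor decreasing to $0$. It stays invariant and the covolume tends to $0$, so by Minkowski's theorem there is a first moment at which a lattice vector outside $U$ has length $1$. This contradicts maximality.

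Since $Y$ contains $r$ independent vectors of length $1$, it has a basis of vectors of length at most $r$. Its covolume is at least $r^{-r/2}$, again by Minkowski's theorem. By Cramer's rule and Hadamard's inequality, the matrices of $W$ in this basis have entries of absolute value at most $r^{3r/2}$. On $X$ we use the standard basis, which is permuted by $W$.

For a linear map $\alpha:X_{\RR}\to Y_{\RR}$, set $\Tr\alpha=\sum_{w\in W}w\alpha w^{-1}$. Let $\beta=\varphi/(e|W|)$, so that $\varphi=e\Tr\beta$. Choose an integer matrix $\alpha$ such that the entries of $\beta+\alpha$ lie in $[0,1)$. For an integer matrix $z$, put
\[\psi_{z}=\Tr(\alpha+z),\qquad f(z)=\det(\varphi+e\psi_{z}).\]
The polynomial $f$ has degree at most $r$, and $f(-\alpha)=\det\varphi$ is prime to $p$. By Newton interpolation, every value of $f$ at an integer matrix is an integral linear combination of its values at matrices with entries in $\{0,\dots,r\}$. Hence $\psi_{z}$ is admissible for one of these matrices $z$.

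The entries of $\varphi+e\psi_{z}=e\Tr(\beta+\alpha+z)$ then have absolute value at most
\[e\,|W|\,r\,r^{3r/2}(r+1)\le d^{4d},\]
because $e$ and $|W|$ are at most $d!\le d^{d-1}$. Therefore $|f(z)|\le d!\,d^{4d^{2}}\le d^{5d^{2}}$.
\end{proof}

\section{\texorpdfstring{$\rR$}{R}-singularities in dimension \texorpdfstring{$d$}{d}}

By Lemmas~\ref{lem:marking}, \ref{lem:mutation} and \ref{lem:small}, every tame group $G$ has a marking with which all its forms are compatible, and a tame mutation $G_{\psi}$ of order at most $N_{d}$.

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
If $E$ is a $k$-form of $G$, then $E_{\psi}$ has the same splitting fields by Proposition~\ref{prop:split}. This proves the statement about gerbes. Given a singularity, choose $E$ as in Lemma~\ref{lem:dictionary}(1), and apply Lemma~\ref{lem:dictionary}(2) to $E_{\psi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
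Consider the triples $(G',(V_{i})_{i\in I},W)$ underlying marked tame subgroups of $\GL_{d}(\Omega)$ of order at most $N_{d}$. Up to conjugation, such a triple is determined by the abstract group $G'$, the $G'$-set $I$, the representations on the $V_{i}$ of their stabilizers, and $W$. By Maschke's theorem, there are finitely many possibilities. Choose a representative of each class, together with vectors $\omega_{i}$. The families of mutations of these representatives form our list.

Given a class $\mathscr{K}$ of fields of characteristic $p$, select the families in the list all of whose members have a non-split form over a field of $\mathscr{K}$. We must show that a tame group $G$ with a non-split form $E$ over some $k\in\mathscr{K}$ is conjugate to a member of a selected family.

Choose a marking over $\Omega$ with which $E$ is compatible, and a mutation $G'=G_{\psi}$ of order at most $N_{d}$. After a conjugation, we may assume that the triple underlying $G'$ is one of our representatives. By Proposition~\ref{prop:split}, $E_{\psi}$ is a compatible non-split $k$-form of $G'$. By the same proposition, every mutation of $G'$ has a non-split $k$-form, so the family of $G'$ is selected. By Lemma~\ref{lem:mutation}(2) and (3), it contains a conjugate of $G$.

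The statement about singularities now follows from Lemma~\ref{lem:dictionary}, since every tame subgroup of $\GL_{d}(K)$ is conjugate to a subgroup of $\GL_{d}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
The table records which of the finitely many triples above have a compatible non-split form over some field. Given $G$, compute a marking as in Lemma~\ref{lem:marking} and a mutation $G_{\psi}$ as in Lemma~\ref{lem:small}. By Lemma~\ref{lem:mutation}(2) and Proposition~\ref{prop:split}, $G$ is not neutral if and only if $G_{\psi}$ has a compatible non-split form. Conjugacy of two triples is tested by finitely many problems of linear algebra, so the answer can be read from the table.

To decide type $\rR$, let $P\subset G$ be generated by the pseudoreflections, and apply this procedure to the action of $G/P$ on the tangent space of $\AA^{d}/P$ at the origin.
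\end{proof}

\section{Solvable groups of prime degree}

In this section we prove Theorem~\ref{thm:prime}. Write $C_{n}$ for the subgroup of order $n$ of $\FF_{\ell}^{*}$. By Galois' theorem on solvable transitive groups of prime degree, we may index the axes by $\FF_{\ell}$ so that
\[H=\FF_{\ell}\rtimes C_{a},\qquad W=\FF_{\ell}\rtimes C_{ab},\qquad b=[W:H].\]
We view $W$ as a group of permutation matrices. The axes and $W$ give a marking with which every form is compatible, and we use the notation $T$, $\varphi$, $c$ introduced above. A $k$-form $E$ defines a character $\chi:\fg\to W/H=C_{ab}/C_{a}$, and
\[DE=D(K)\rtimes\widetilde{H},\qquad \widetilde{H}=\{w\sigma\in W\times\fg\mid wH=\chi(\sigma)\}.\]

\begin{lemma}\label{lem:lift}
The form $E$ splits if and only if $\chi$ lifts to a character $\fg\to C_{ab}$.
\end{lemma}

\begin{proof}
A section of $E$ gives a lift by projection to $W/\FF_{\ell}$. Conversely, a lift $\widetilde{\chi}$ gives a section $\theta(\sigma)=\widetilde{\chi}(\sigma)\sigma$ of $DE$. Let $D_{\theta}$, $T_{\theta}$ be the $k$-tori obtained by twisting. By \eqref{eq:conj}, some conjugate of $\theta$ takes values in $E$ if $H^{1}(k,T_{\theta})=0$. This group is killed by $ab$, hence by $\ell-1$.

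Let $Y$ be the cocharacter lattice of $T$, let $q$ be a prime dividing $\ell-1$, and set $O=\ZZ_{q}\otimes\ZZ[\zeta_{\ell}]$. Since $\ZZ_{q}[\FF_{\ell}]=\ZZ_{q}\times O$, the module $Y\otimes\ZZ_{q}$ is the sum of a trivial $W$-module of rank $1$ and an invertible $O$-module with a semilinear action of $C_{ab}$. The ring $O$ is a Galois $\ZZ_{q}$-algebra with group $\FF_{\ell}^{*}$ and $O^{C_{ab}}$ is semilocal, so by descent the second summand is isomorphic to $O$ with its natural action.

The same description holds for the cocharacter lattice of $D$. By approximation, there is a $W$-equivariant isogeny $D\to T$ of degree $n$ prime to $\ell-1$. Multiplication by $n$ on $T_{\theta}$ factors through $D_{\theta}$, and $H^{1}(k,D_{\theta})=0$. Hence $H^{1}(k,T_{\theta})$ is killed by $n$ as well, and it vanishes.
\end{proof}

If $a=1$, then $G$ is neutral by Lemma~\ref{lem:lift}, and $H$ has no element of prime order dividing $b$. We may thus assume $a>1$. Let $T_{0}\simeq\Gm$ be the image of the scalars in $T$. The norm for the action of $\FF_{\ell}$ is a $W$-equivariant homomorphism $\nu:T\to T_{0}$, which is the $\ell$-th power on $T_{0}$.

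The cocharacter lattice of $T/T_{0}$ is an invertible $\ZZ[\zeta_{\ell}]$-module. Hence $\zeta_{\ell}-1$ is surjective on $(T/T_{0})(\Omega)$, with kernel of order $\ell$. By inflation and restriction, $H^{1}(H,(T/T_{0})(\Omega))=0$. After conjugating $G$ by an element of $D$, we may therefore assume that $c|_{H}$ is a character
\[\lambda:H\to H^{\rm ab}=C_{a}\to T_{0}(\Omega).\]
Let $a'$ be its order, and regard $\ker\lambda$ as a subgroup of $C_{a}$, of order $a/a'$.

Let $w\in H$ have prime order $q\neq\ell$. By \eqref{eq:conj}, it has a $D$-conjugate in $G$ if and only if $c$ is a coboundary on $\langle w\rangle$. Applying $\nu$, we see that this happens if and only if $\lambda(w)=1$. Thus we have to prove that $G$ is neutral if and only if $\gcd(a/a',b)=1$. This also gives the last assertion of the theorem, since $ab$ divides $\ell-1$.

\subsection{The case \texorpdfstring{$\gcd(a/a',b)=1$}{of coprime orders}}

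Let $E$ be a $k$-form. The group $\widetilde{C}=\widetilde{H}/\FF_{\ell}$ is a central extension of $\fg$ by $C_{a}$. Its class in $H^{2}(k,C_{a})$ is the obstruction to lifting $\chi$, and it is killed by $b$.

Since $\lambda^{\ell}=\lambda$, the map $\nu\circ c$ induces a crossed homomorphism $u:\widetilde{C}\to K^{*}$ extending $\lambda$. Its power $u^{a'}$ factors through $\fg$, so it is a coboundary by Hilbert's Theorem 90. After dividing $u$ by a coboundary, we may assume that it takes values in $\mu_{a'}=\lambda(C_{a})$. Then $\ker u$ is an extension of $\fg$ by $\ker\lambda$ which induces $\widetilde{C}$. The obstruction is therefore killed by $a/a'$ too. It vanishes, and $E$ splits.

\subsection{The case \texorpdfstring{$\gcd(a/a',b)>1$}{of a common prime}}

Let $q$ be a prime dividing both $a/a'$ and $b$. Choose a prime $v\equiv 1+a'b\pmod{qa'b}$, and let $k=\QQ_{v}$. Since $k$ contains $\mu_{a'b}$, there is a character $\chi':\fg\to C_{ab}/\ker\lambda$ which is surjective on the inertia subgroup. Let $\chi$ be its image in $C_{ab}/C_{a}$, and define $\widetilde{H}$ as above.

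For $w\in W$, let $\bar{w}$ be its image in $C_{ab}/\ker\lambda$. As $\lambda$ takes values in $k^{*}$, the formula
\[tw\sigma\longmapsto\varphi(t)\,\lambda\bigl(\bar{w}\,\chi'(\sigma)^{-1}\bigr)\]
defines a crossed homomorphism $D(K)\rtimes\widetilde{H}\to T(K)$. Its kernel is a $k$-form of $G$ with character $\chi$.

Suppose that $\chi$ lifts to $C_{ab}$. Since $q\mid b$, the image of inertia contains the Sylow $q$-subgroup of $C_{ab}$. By local class field theory, the order of this Sylow subgroup divides $v-1$. This is impossible: the $q$-adic valuation of $v-1$ equals that of $a'b$, which is smaller than that of $ab$. By Lemma~\ref{lem:lift}, $G$ is not neutral. This completes the proof of Theorem~\ref{thm:prime}.

\section{The wild case}

We now prove Theorem~\ref{thm:wild}. Let $p>0$, and let $E$ be a $k$-form of a finite group $G\subset\GL(V)$. In this section, ``bounded'' means bounded in terms of $d$ and $p$. We want a profinite extension of $\fg$ by a group of bounded order with the same splitting fields as $E$. Purely inseparable extensions do not change Galois groups, so during the proof we assume that $k$ and its extensions are perfect. In particular, $K$ is algebraically closed.

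\begin{lemma}\label{lem:pgroup}
If $P$ is a finite normal $p$-subgroup of a profinite extension $E$ of $\fg$, and $P$ maps trivially to $\fg$, then $E$ and $E/P$ have the same splitting fields.
\end{lemma}

\begin{proof}
A field of characteristic $p$ has $p$-cohomological dimension at most $1$, so every extension of its Galois group by $P$ splits \cite[I.3.4, II.2.2]{Ser}.
\end{proof}

\subsection{Reduction to groups of Lie type}

Let $\bG$ be a simple, simply connected, pinned split group over $\FF_{p}$. Let $\tau$ be its Frobenius isogeny, except in types $B_{2}$, $F_{4}$ for $p=2$ and $G_{2}$ for $p=3$, where $\tau$ is the special isogeny whose square is the Frobenius. We use the following facts, for which see \cite[\S\S 2.2, 2.5, 2.8, 6.1]{GLS}.

With finitely many exceptions, the universal central extension of a finite simple group of Lie type in characteristic $p$ is the fixed group $\bG^{F}$ of some $F=\gamma\tau^{f}$, with $\gamma$ a pinned automorphism and $f\ge1$, and the following hold.
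\begin{itemize}
\item Let $\fA$ be the group of automorphisms $\ad(g)\gamma'\tau^{n}$ of $\bG(K)$, where $g\in\bG_{\rm ad}^{F}$, $\gamma'$ is a pinned automorphism commuting with $\gamma$, and $n\in\ZZ$. Then $\Aut(\bG^{F})=\fA/\langle F\rangle$.
\item Every irreducible representation of $\bG^{F}$ over $K$ is the restriction of a representation of $\bG$ defined over $\FF_{p}$.
\item The center of $\bG^{F}$ has order prime to $p$, and its Sylow $p$-subgroups have order at least $p^{f/2}$.
\end{itemize}

\begin{lemma}\label{lem:lie}
To prove Theorem~\ref{thm:wild}, we may assume that $G$ has a subgroup $Q$ of bounded index which is a central product of at most $d^{2}$ quasisimple groups $Q_{i}$, permuted by $E$, whose universal central extensions are groups $\bG^{F}$ as above.
\end{lemma}

\begin{proof}
Let $P$ be the largest normal $p$-subgroup of $G$. The filtration of $V$ by iterated $P$-invariants is stable under $E$, and the kernel of the action on the graded space is $P$. By Lemma~\ref{lem:pgroup}, we may assume $P=1$.

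By the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}, $G$ then has normal subgroups $G_{2}\subset G_{1}$ such that $[G:G_{1}]$ is bounded, $G_{2}$ is abelian of order prime to $p$, and $G_{1}/G_{2}$ is a product of simple groups of Lie type in characteristic $p$. Replace $G_{1}$ with the kernel of its action on the set of eigenspaces of $G_{2}$. Now $G_{2}$ is central in $G_{1}$, so $G_{1}$ is generated by $G_{2}$ and pairwise commuting quasisimple groups $Q_{i}$.

There are at most $d^{2}$ of these. Indeed, choose non-commuting $x_{i},y_{i}\in Q_{i}$; taking brackets with the $y_{i}$ shows that the matrices $x_{i}$ are linearly independent.

Fix a bounded number $M$ larger than $[G:G_{1}]$, than $d!$, and than the orders of the exceptions mentioned above. Keep only the $Q_{i}$ whose simple quotient has order greater than $M$, and let $Q$ be their product. Every quasisimple subnormal subgroup of $G$ with such a quotient lies in $G_{1}$, hence is one of these $Q_{i}$. Thus $E$ permutes them. Moreover, $QG_{2}$ has bounded index in $G$.

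The group $G_{2}$ has bounded index in the solvable radical of $G$. By the Chermak--Delgado theorem, the radical has a characteristic abelian subgroup $B$ of bounded index. Its order is prime to $p$ because $P=1$, and $[G:QB]$ is bounded.

Mark $G$ using $B$, and choose $\psi$ as in Lemma~\ref{lem:small}. Since $M>d!$, the group $Q$ preserves each $V_{i}$, so it centralizes $D$. Hence $c_{\psi}$ restricts to a homomorphism on the perfect group $Q$, and $Q\subset G_{\psi}$. The group $E_{\psi}\subset DE$ permutes the $Q_{i}$, and
\[[G_{\psi}:Q]\le[G:QA]\cdot\deg\varphi_{\psi}\]
is bounded. By Proposition~\ref{prop:split}, we may replace $E$ with $E_{\psi}$.
\end{proof}

\subsection{An algebraic group containing the quasisimple factors}

Let $\widetilde{Q}=\prod\widetilde{Q}_{i}$ be the universal central extension of $Q$, and write $\bar{z}\in Q$ for the image of $z\in\widetilde{Q}$. The action of $E$ on $Q$ lifts uniquely to $\widetilde{Q}$.

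\begin{lemma}\label{lem:envelope}
There is a pinned, simply connected semisimple group $\bH=\prod_{o}\bH_{o}$ over $\FF_{p}$, of bounded dimension, with $\widetilde{Q}=\bH^{F}$. Here $F=\varepsilon\tau^{h}$, where $\varepsilon$ is a pinned automorphism preserving each $\bH_{o}$, and $\tau^{h}$ acts on $\bH_{o}$ as $\tau^{h_{o}}$ for some $h_{o}\ge 1$. The action of $E$ on $\widetilde{Q}$ extends to $\bH(K)$ in such a way that
\begin{enumerate}
\item $x\in E$ acts as $\ad(g_{x})\gamma_{x}\sigma_{x}$, where $g_{x}\in\bH_{\rm ad}^{F}$ and $\gamma_{x}$ is a pinned automorphism which commutes with $\varepsilon$ and preserves each $\bH_{o}$,
\item $\bar{z}$ acts as $\ad(z)$ for every $z\in\widetilde{Q}$,
\item some open subgroup of $\fg$ contained in $E$ acts by the usual Galois action.
\end{enumerate}
\end{lemma}

\begin{proof}
The index $o$ runs over the $E$-orbits of factors $Q_{i}$, and it is enough to treat one orbit. Write $\widetilde{Q}_{1}=\bG^{F_{1}}$ with $F_{1}=\gamma\tau^{f}$, and let $E_{1}\subset E$ be the normalizer of $Q_{1}$. The Galois action preserves $\bG^{F_{1}}$, so $x\in E_{1}$ acts on this group as $\alpha_{x}\sigma_{x}$ for a unique $\alpha_{x}\in\fA/\langle F_{1}\rangle$. The exponent of $\tau$ in $\alpha_{x}$ defines a homomorphism $E_{1}\to\ZZ/f$. Write its image as $h\ZZ/f\ZZ$, with $f=bh$.

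We claim that $b$ and $\dim\bG$ are bounded. Since $Q_{1}$ is not a $p$-group, the representation of $\widetilde{Q}_{1}$ on $V$ has a non-trivial composition factor $\rho$. It extends to $\bG$, hence $\dim\bG\le d^{2}$.

If $\rho'$ is any composition factor and $x\in E_{1}$, then $\sigma_{x}\circ\rho'\circ(\alpha_{x}\sigma_{x})^{-1}$ is one as well, because $x$ acts semilinearly on $V$. As $\rho'$ is defined over $\FF_{p}$, this representation is $\rho'\circ\alpha_{x}^{-1}$. Thus $\alpha_{x}$ permutes the isomorphism classes of composition factors.

Choose $x$ with $\alpha_{x}=\ad(g)\gamma'\tau^{h}$. Then $\rho\circ\alpha_{x}^{n}\simeq\rho$ for some $1\le n\le d$. Since $\gamma'^{6}=1$ and inner automorphisms of $\bG$ preserve the class of $\rho$, we get $\rho\circ\tau^{6nh}\simeq\rho$ on $\bG^{F_{1}}$. The character of $\rho$ on $\bG^{F_{1}}$ therefore takes values in the field with $p^{6nh}$ elements, and this absolutely irreducible representation can be realized over that field. Comparing orders gives $p^{f/2}\le p^{6hd^{3}}$, that is, $b\le 12d^{3}$.

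Now consider the group
\[\bH_{1}=\{u:\ZZ\to\bG\mid u(n+b)=\gamma^{-1}u(n)\}\simeq\bG^{b},\]
with the pinned automorphism $(\varepsilon u)(n)=u(n-1)$. The formula $\iota(z)(n)=\tau^{hn}(z)$ identifies $\bG^{F_{1}}$ with the fixed group of $\varepsilon\tau^{h}$, and similarly for the adjoint groups. The rule
\[\ad(g)\gamma'\tau^{hn}\longmapsto\ad(\iota(g))\gamma'\varepsilon^{-n}\]
is a homomorphism compatible with the Galois action. It sends $F_{1}$ to $\gamma\varepsilon^{-b}=1$, and through $\iota$ it extends the given automorphisms of $\bG^{F_{1}}$. Applying it to the $\alpha_{x}$ and composing with $\sigma_{x}$, we obtain an action of $E_{1}$ on $\bH_{1}(K)$ of the form (1).

Finally, choose $x_{i}\in E$ with $x_{i}Q_{1}x_{i}^{-1}=Q_{i}$, and take a copy $\bH_{i}$ of $\bH_{1}$ for each $Q_{i}$ in the orbit. Embed $\widetilde{Q}_{i}$ in $\bH_{i}$ by $z\mapsto\sigma_{x_{i}}\iota(x_{i}^{-1}zx_{i})$. If $xx_{i}=x_{j}y$ with $y\in E_{1}$, let $x$ map $\bH_{i}(K)$ to $\bH_{j}(K)$ by $\sigma_{x_{j}}\circ y\circ\sigma_{x_{i}}^{-1}$.

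This defines an action on $\prod_{i}\bH_{i}(K)$ which extends the action on $\prod_{i}\widetilde{Q}_{i}$ and satisfies (1) and (2). For (3), take an open normal subgroup of $E$ contained in $\fg$ which centralizes $Q$ and whose Galois action on $\bG^{F_{1}}$ is trivial.
\end{proof}

\subsection{Changing the Frobenius exponent}\label{sec:frobenius}

Let $\bT\subset\bH$ be the maximal torus of the pinning, $\bN$ its normalizer and $Z$ the center of $\bH(K)$. Let $n$ be the order of the automorphism group of the root system. Consider the finite groups
\[A_{0}=\bT(\FF_{p})Z,\qquad \Phi=\{t\in\bT(K)\mid t^{n}\in A_{0}\}\cdot\bN(\FF_{p}).\]
The group $\Phi$ is a product of subgroups of the simple factors of $\bH$, and $\tau$ is an automorphism of each of these subgroups. There are finitely many possibilities for $\bH$, so $\tau^{m}$ is the identity on $\Phi$ for a bounded $m\ge 1$.

Choose $1\le h'_{o}\le m$ with $h'_{o}\equiv h_{o}\pmod m$, and set $F'=\varepsilon\tau^{h'}$. Then $F'=F$ on $\Phi$, and $\bH^{F'}$ has bounded order.

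The group $\widetilde{\Delta}=\bH(K)\rtimes E$ acts on the set $\bH(K)$ by
\[(g,x)\cdot y=g\,{}^{x}y\,F(g)^{-1}.\]
By Lemma~\ref{lem:envelope}(2), the elements $(z^{-1},\bar{z})$ with $z\in\widetilde{Q}$ form a normal subgroup $\Sigma$, which centralizes $\bH(K)$ and acts trivially. Set $\Delta=\widetilde{\Delta}/\Sigma$. By the Lang--Steinberg theorem, $\bH(K)$ acts transitively. The stabilizer of $1$ in $\Delta$ is $(\widetilde{Q}\rtimes E)/\Sigma=E$.

We now define a second action. Let $\Lambda\subset\widetilde{\Delta}$ be the subgroup of the elements $\xi$ whose conjugation action on $\bH(K)$ is $\sigma_{\xi}$ composed with a pinned automorphism. We have
\[\widetilde{\Delta}=\bH(K)\Lambda,\qquad \bH(K)\cap\Lambda=Z,\qquad \Sigma\subset\Lambda.\]
If $\xi=(g,x)\in\Lambda$, then $g$ maps to $g_{x}^{-1}\in\bH_{\rm ad}^{F}$. Hence $gF(g)^{-1}$ is central, and $\xi\cdot y={}^{\xi}y\;gF(g)^{-1}$. Moreover, conjugation by $\xi$ commutes with $F'$, by Lemma~\ref{lem:envelope}(1). Since $F'=F$ on $Z$, it follows that
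\[(g\xi)*y=g\,(\xi\cdot y)\,F'(g)^{-1},\qquad g\in\bH(K),\ \xi\in\Lambda,\]
is a well-defined action of $\Delta$. Again $\bH(K)$ acts transitively. \emph{The two actions agree on the image of $\Phi\Lambda$.}

Let $E'\subset\Delta$ be the stabilizer of $1$ for the second action. It is an extension of $E/Q$ by a quotient of $\bH^{F'}$, and it contains the open subgroup of $\fg$ given by Lemma~\ref{lem:envelope}(3). Thus $E'$ is a profinite extension of $\fg$ by a group of bounded order. Its construction commutes with field extensions, so it remains to show that $E$ splits if and only if $E'$ does.

By transitivity, $E$ splits if and only if some section $\theta:\fg\to\Delta$ has a fixed point for the first action. The same holds for $E'$ and the second action. It is therefore enough to prove that \emph{every section $\theta$ is conjugate under $\bH(K)$ to one with values in the image of $\Phi\Lambda$.}

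The conjugation action of $\theta$ defines a $k$-form of the algebraic group $\bH$, which has a maximal torus defined over $k$. After a conjugation, we may thus assume that $\theta$ normalizes $\bT$. Then it takes values in the image of $\bT(K)\Lambda_{0}$, where $\Lambda_{0}=\bN(\FF_{p})\Lambda$.

The set $\Lambda_{0}$ is a group, and $\Lambda_{0}\cap\bT(K)=A_{0}$. Hence $\kappa(t\xi)=tA_{0}$, for $t\in\bT(K)$ and $\xi\in\Lambda_{0}$, defines a crossed homomorphism
\[\kappa:\bT(K)\Lambda_{0}/\Sigma\to(\bT/A_{0})(K).\]
The twist of $\bT/A_{0}$ by $\theta$ is a torus split by a Galois extension of degree dividing $n$, so the class of $\kappa\circ\theta$ is killed by $n$. Since $(\bT/A_{0})(K)$ is divisible, this class is represented by a cocycle with values in the $n$-torsion. As in \eqref{eq:conj}, we can make $\kappa\circ\theta$ equal to this cocycle by conjugating $\theta$ with an element of $\bT(K)$. Then $\theta$ takes values in the image of $\Phi\Lambda$. This completes the proof of Theorem~\ref{thm:wild}.

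\subsection{Wild singularities and fields of moduli}\label{sec:wildsing}

Let $k$ be any field of characteristic $p>0$, with separable closure $K$. Consider a singularity $(S,s)$ over $k$ whose strictly henselian local ring is $R^{G}$. Here $R$ is the henselization of $\AA^{d}_{K}$ at the origin, and $G$ is a finite group of $K$-automorphisms acting freely in codimension $1$. The action need not be linear; twisted forms in the linear case were described by Koll\'ar \cite{Kol}.

Since a resolution is not known to exist, we call $L$ a splitting field if $S$ has an $L[[t]]$-point centered at $s$ whose generic point lies in the smooth locus. This agrees with the earlier definition when $S$ has a smooth resolution which is an isomorphism over the smooth locus.

\begin{corollary}
Such a singularity has the same splitting fields as a finite \'etale gerbe of degree at most $N_{d,p}$.
\end{corollary}

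\begin{proof}
Let $O$ be the henselian local ring of $S$ at $s$. By purity, $R$ is the largest connected normal finite cover of $R^{G}$ which is \'etale in codimension $1$. Hence its fraction field is Galois over that of $O$, and the Galois group $E$ is an extension of $\fg$ by $G$.

If $\theta$ is a section of $E$, then $R^{\theta(\fg)}$ is a regular local ring, finite over $O$, with residue field $k$. A general arc on it shows that $k$ is a splitting field.

Conversely, the cover is \'etale over the smooth locus, so an arc as above gives a homomorphism over $\fg$ from the absolute Galois group of $k((t))$ to $E$. That Galois group splits over $\fg$: a compatible system of roots of $t$ splits its tame quotient, and the section lifts because wild inertia is a pro-$p$ group \cite[I.3.4, II.2.2]{Ser}. Hence $E$ splits.

The same argument applies over every extension of $k$, so $(S,s)$ and $E$ have the same splitting fields. Finally, $E$ acts semilinearly on the cotangent space of $R$, and the kernel is a $p$-group. We conclude by Lemma~\ref{lem:pgroup} and Theorem~\ref{thm:wild}.
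\end{proof}

\begin{corollary}
Let $X$ be a proper variety of dimension $d$ over the algebraic closure of a field of characteristic $p\ge 0$, and let $x\in X$ be a smooth point with $\Aut(X,x)$ finite and \'etale. Over the field of moduli of $(X,x)$ there is a finite \'etale gerbe, of degree bounded in terms of $d$ and $p$, whose splitting fields are exactly the fields of definition of $(X,x)$. If $\Aut(X,x)$ is tame, the degree is at most $N_{d}$.
\end{corollary}

\begin{proof}
The fields of definition are the splitting fields of the residual gerbe \cite[\S 3]{BV2}. The tangent space at $x$ defines a vector bundle of rank $d$ on this gerbe. The subgroup acting trivially on it is a $p$-group, and is trivial in the tame case. Apply Theorem~\ref{thm:jordan} in the tame case, and Lemma~\ref{lem:pgroup} and Theorem~\ref{thm:wild} otherwise.
\end{proof}

\end{document}
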